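\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\eHK}{\mathrm{e}_{\mathrm{HK}}}
\begin{document}
\title{Asymptotic and exact length formulas for $*$-spread}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Epstein and Vraciu expressed the $*$-spread of an ideal in certain analytically irreducible rings as a limit of lengths. We compute this limit in every local ring of prime characteristic. In $F$-pure rings we give an exact formula for the lengths themselves, and we show that no formula of this kind holds in all normal domains.
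\end{abstract}
\maketitle

\section{Introduction}
The analytic spread of an ideal can be read off from the growth of its ordinary powers. Its counterpart for tight closure is the $*$-spread $\ell^*(J)$ of \cite{Ep}, the number of elements needed to generate $J$ up to tight closure. Epstein and Vraciu \cite[Theorem 1]{EVr} showed how to read it off from the Frobenius powers. Let $(R,\m,k)$ be an excellent analytically irreducible local ring of characteristic $p>0$ and dimension $d$ whose normalization has residue field $k$. Then for a proper ideal $J$, an $\m$-primary ideal $\aaa$, and $q_0\gg0$,
\begin{equation}\label{eq:EV}
\ell^*(J)=\frac{1}{\eHK(\aaa)}\lim_{q\to\infty}\frac{\lambda(J^{[qq_0]}/\aaa^{[q]}J^{[qq_0]})}{q^d}.
\end{equation}
Epstein and Validashti \cite{EVa} later considered $\m$-primary ideals $J$ in excellent rings with reduced equidimensional completion. They proved the inequality $\geq$ in (\ref{eq:EV}), and equality when $J$ has the same tight closure as a parameter ideal. They left open whether equality always holds in such rings \cite[Section 4]{EVa}.

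Our first result evaluates the limit with no hypothesis on the ring.

\begin{thm}\label{thm:limit}
Let $(R,\m)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d$, and let $J$ be a proper ideal. There is a power $q_1$ of $p$ such that for every $\m$-primary ideal $\aaa$ and every $q_0\geq q_1$ with $\m^{[q_0/q_1]}\subseteq\aaa$,
\[
\lambda\left(\frac{J^{[qq_0]}}{\aaa^{[q]}J^{[qq_0]}}\right)
=q^d\sum_P\lambda(\hR_P)\,\ell^*\bigl(J(\hR/P)\bigr)\,\eHK\bigl(\aaa(\hR/P)\bigr)+O(q^{d-1}).
\]
The sum is over the primes of $\hR$ with $\dim\hR/P=d$, and the implied constant does not depend on $q_0$.
\end{thm}

It follows that an excellent local ring of dimension at least two satisfies (\ref{eq:EV}) for all $J$ and $\aaa$ if and only if its completion has a single minimal prime (Corollary~\ref{cor:iff}). In particular the residue field hypothesis is unnecessary. The same corollary answers the question of \cite{EVa} in the negative.

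Our main result removes the limit, and describes the modules $J^{[Q]}/\aaa J^{[Q]}$ themselves. Neither their lengths nor the $F$-purity of $R$ is affected by completing and enlarging the residue field, so we state it for complete rings with algebraically closed residue field. Let $\dd$ be an ideal defining the non-$F$-pure locus, and let $\cP$ be the finite set of centers of $F$-purity outside this locus. To each $P\in\cP$ we attach a spread $\ell_P(J)$ (Definition~\ref{def:spread}). It is the $*$-spread of $J$ modulo $P$ when $P$ is a minimal prime, and the $F$-spread when $P=\m$.

\begin{thm}\label{thm:exact}
Let $(R,\m,k)$ be a complete local ring of characteristic $p>0$ with $k$ algebraically closed, and let $J=(f_1,\dotsc,f_n)$ be a proper ideal. There are constants $q_1$ and $C$, and for each $P\in\cP$ an $\ell_P(J)\times n$ matrix $\Gamma_P$ over $k$ of rank $\ell_P(J)$, with the following property. Let $N_Q$ be the image of
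\[
\beta_Q\colon R^n\longrightarrow\bigoplus_{P\in\cP}(R/P)^{\ell_P(J)},\qquad z\longmapsto\bigl(\Gamma_P^{[Q]}z\bigr)_P,
\]
where $\Gamma_P^{[Q]}$ is the entrywise $Q$th power. For every power $Q\geq q_1$ of $p$ and every ideal $\aaa\supseteq\m^{[Q/q_1]}$, there is a surjection $J^{[Q]}/\aaa J^{[Q]}\to N_Q/\aaa N_Q$ whose kernel has length at most $C\lambda(R/(\aaa+\dd))$. In particular, if $R$ is $F$-pure, then
\begin{equation}\label{eq:exact}
J^{[Q]}/\aaa J^{[Q]}\cong N_Q/\aaa N_Q.
\end{equation}
\end{thm}

If $k=\overline{\mathbb F}_p$, then $N_{p^e}$ is periodic in $e$. In the $F$-pure case, finitely many modules therefore account for all the lengths in (\ref{eq:EV}). This is false without $F$-purity, whatever modules one uses.

\begin{thm}\label{thm:counter}
For every field $k$ of characteristic $p>0$ there are a complete normal local domain $(T,\m,k)$, an ideal $J$, and $\m$-primary ideals $\aaa_q\supseteq\m^{[q]}$ such that
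\[
\lambda(J^{[Q]}/\aaa_qJ^{[Q]})=11q+\min\{q,\lceil\log_2Q\rceil-1\}
\]
for all powers $q\geq2$ and $Q\geq3$ of $p$. Consequently, there do not exist $q_1$ and a finite set $\mathcal N$ of modules such that for every $Q\geq q_1$ one has $J^{[Q]}/\m^{[Q/q_1]}J^{[Q]}\cong N/\m^{[Q/q_1]}N$ for some $N\in\mathcal N$.
\end{thm}

Theorems~\ref{thm:limit} and~\ref{thm:exact} are proved in Section~\ref{sec:proof}. Their applications are in Section~\ref{sec:HK}, and Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}.

\section{Preliminaries}
Local rings are Noetherian of characteristic $p>0$. The letters $q$ and $Q$, with or without decorations, denote powers of $p$. We write $\lambda$ for length, $\mu$ for the minimal number of generators, and $R^\circ$ for the complement of the union of the minimal primes.

\begin{definition}
A \emph{$*$-reduction} of $J$ is an ideal $K$ with $K\subseteq J\subseteq K^*$. As in \cite{EVa}, we let $\ell^*(J)$ be the least number of generators of a $*$-reduction. Elements are \emph{$*$-independent} if none lies in the tight closure of the ideal generated by the others.
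\end{definition}

Any $\ell^*(J)$ elements generating a $*$-reduction are $*$-independent. Conversely, in a complete local domain, every $*$-independent set generating a $*$-reduction of $J$ has $\ell^*(J)$ elements \cite[Theorem 5.1]{Ep}.

\begin{definition}
Let $M$ be a finitely generated module over $(R,\m)$. A family $(E_Q)$ of subsets or elements of $M$, indexed by the powers of $p$, is \emph{small} if there is $\epsilon>0$ such that $E_Q\subseteq\m^{\lfloor\epsilon Q\rfloor}M$ for all $Q$.
\end{definition}

It is equivalent to ask that $E_Q\subseteq\m^{[Q/q_1]}M$ for some $q_1$ and all $Q\geq q_1$. Sums and linear images of small families are small. By the Artin--Rees lemma, a family is small if its image under an injective map of finitely generated modules is small. For a module-finite extension of local rings, smallness means the same over either ring.

We use the Colon Criterion of Aberbach and the Izumi--Rees theorem in the following forms.

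\begin{prop}[\cite{Ab}]\label{prop:colon}
If $S$ is a complete local domain and $x\notin I^*$, then the family $(I^{[Q]}:x^Q)$ is small.
\end{prop}

\begin{prop}[\cite{Re}, \cite{HS}]\label{prop:izumi}
Let $(S,\n)$ be a complete local domain of positive dimension, and let $v$ be a Rees valuation of $\n$. There is a constant $C$ such that every $x\in S$ with $v(x)\geq CN$ lies in $\n^N$, for all $N\geq 1$.
\end{prop}

Here $v$ is integer valued, nonnegative on $S$, and positive on $\n$.

If $\hR=k[[x_1,\dotsc,x_h]]/I$, then $\widetilde R=\bar k[[x_1,\dotsc,x_h]]/(I)$ is faithfully flat over $R$ with maximal ideal $\m\widetilde R$. Passing to $\widetilde R$ thus preserves lengths. It also preserves $F$-purity, by Fedder's criterion $I^{[p]}:I\not\subseteq(x_1^p,\dotsc,x_h^p)$ \cite{Fe}. For the rest of this section, $R$ is complete with algebraically closed coefficient field $k$. In particular, $R$ is $F$-finite.

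\begin{definition}[\cite{Sc}]
An additive map $\phi\colon R\to R$ is \emph{$p^{-a}$-linear} if $\phi(r^{p^a}x)=r\phi(x)$ for all $r,x$. An ideal is \emph{compatible} if it is stable under all such maps, for all $a\geq1$. Compatible primes are called \emph{centers of $F$-purity}. We write $\cP$ for the set of compatible primes in the open set $U=\{P: R_P\text{ is $F$-pure}\}$.
\end{definition}

The complement of $U$ is defined by $\dd=\sum\phi(R)$, where $\phi$ ranges over the $p^{-1}$-linear maps. A $p^{-a}$-linear map sends $\m^{[p^aq]}$ into $\m^{[q]}$, so it preserves smallness.

\begin{prop}\label{prop:centers}
The set $\cP$ is finite. If $\g$ is compatible, then its localizations at points of $U$ are radical, and its minimal primes in $U$ belong to $\cP$.
\end{prop}

\begin{proof}
Compatible ideals remain compatible after localization, and $U$ is covered by finitely many spectra of Frobenius split rings $R[1/h]$. In an $F$-finite Frobenius split ring, the compatible ideals are radical \cite[Corollary 3.3]{Sc} and finite in number \cite[Section 3.4]{DT}. If $P\in U$ is minimal over $\g$, then $bP\subseteq\g$ for some $b\notin P$. Hence $b\phi(P)=\phi(b^{p^a}P)\subseteq P$ for every $p^{-a}$-linear $\phi$, and $P$ is compatible.
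\end{proof}

\begin{definition}\label{def:spread}
For $P\in\cP$, let $\ell_P(J)$ be the least number of generators of an ideal $K\subseteq J$ such that, for some $c\notin P$,
\[
cJ^{[Q]}\subseteq K^{[Q]}+PJ^{[Q]}\quad\text{for all }Q\gg0.
\]
\end{definition}

If $P\in\cP$ is a minimal prime, then $R_P$ is a field, so $bP=0$ for some $b\notin P$. Multiplying by $b$ shows that $\ell_P(J)=\ell^*(J(R/P))$. If $\m\in\cP$, then Nakayama's lemma shows that $\ell_\m(J)$ is the eventual value of $\mu(J^{[Q]})$, which is the $F$-spread.

\section{Proof of the Main Results}\label{sec:proof}

Theorem~\ref{thm:limit} requires only one lemma.

\begin{lemma}\label{lem:compare}
Let $M$ and $M'$ be $R$-modules with at most $\nu$ generators. Suppose there are maps $M\to M'$ and $M'\to M$ whose two composites are multiplication by $c$. Then for every $\m$-primary ideal $\aaa$,
\[
|\lambda(M/\aaa M)-\lambda(M'/\aaa M')|\leq\nu\,\lambda(R/(\aaa,c)).
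\]
\end{lemma}

\begin{proof}
Modulo $\aaa$, the cokernel of either map has at most $\nu$ generators and is killed by $(\aaa,c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We may assume that $R$ is complete. For a minimal prime $P$, let $R_{(P)}$ be the image of $R$ in $R_P$. The map $R\to\bigoplus_PR_{(P)}$ becomes an isomorphism when $R^\circ$ is inverted. So there is a map in the other direction such that both composites are multiplication by some $c\in R^\circ$. These maps restrict to the submodules obtained by multiplying by $J^{[Q]}$. As $\dim R/(c)<d$, Lemma~\ref{lem:compare} gives, uniformly in $Q$,
\begin{equation}\label{eq:split}
\lambda\left(\frac{J^{[Q]}}{\aaa^{[q]}J^{[Q]}}\right)
=\sum_P\lambda\left(\frac{J^{[Q]}R_{(P)}}{\aaa^{[q]}J^{[Q]}R_{(P)}}\right)+O(q^{d-1}).
\end{equation}

Fix $P$, and put $R'=R_{(P)}$, $S=R/P$ and $\ell=\ell^*(JS)$. Choose $K=(f_1,\dotsc,f_\ell)\subseteq J$ such that $KS$ is a $*$-reduction of $JS$. There is $c_0\notin P$ with $c_0J^{[Q]}\subseteq K^{[Q]}+P$ for $Q\gg0$. After adding an element of $P$ to it, we may assume $c_0\in R^\circ$. If $P^{[q_2]}R'=0$, then taking $q_2$th powers gives
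\begin{equation}\label{eq:sandwich}
c_0^{q_2}J^{[Q]}R'\subseteq K^{[Q]}R'\subseteq J^{[Q]}R'\quad\text{for }Q\gg0.
\end{equation}

\smallskip
\noindent\textbf{Claim:} The modules of relations on $f_1^Q,\dotsc,f_\ell^Q$ over $R'$ form a small family in $(R')^\ell$.
\smallskip

Choose a power series subring $A\subseteq R'$ over which $R'$ is finite. The zero ideal of $R'$ is primary, so $R'$ embeds in the Artinian local ring $L=R'\otimes_A\operatorname{Frac}A$. By Hensel's lemma, the separable closure of $\operatorname{Frac}A$ in the residue field of $L$ lifts to a subfield $L_0\subseteq L$ containing $\operatorname{Frac}A$. For some $q_3$, all $q_3$th powers of elements of $L$ lie in $L_0$.

Thus $D=R'\cap L_0$ is a complete local domain containing the $f_i^{q_3}$, and $R'$ is a finite torsion-free $D$-module. Since $D$ embeds in $S$, the $f_i^{q_3}$ are $*$-independent in $D$. By Proposition~\ref{prop:colon}, the relations on their Frobenius powers with coefficients in $D$ form a small family. The same then holds with coefficients in a finite free $D$-module. As $R'$ embeds in such a module, the claim follows.

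By the claim there is $q_1$, independent of $\aaa$, such that (\ref{eq:sandwich}) holds for $Q\geq q_1$ and
\[
K^{[Q]}R'/\bb K^{[Q]}R'\cong(R'/\bb R')^\ell\quad\text{whenever }Q\geq q_1\text{ and }\bb\supseteq\m^{[Q/q_1]}.
\]
We may use the same $q_1$ for all $P$. Take $Q=qq_0$ and $\bb=\aaa^{[q]}$. By (\ref{eq:sandwich}) and Lemma~\ref{lem:compare}, the term of (\ref{eq:split}) indexed by $P$ is $\ell\,\lambda(R'/\aaa^{[q]}R')+O(q^{d-1})$, uniformly in $q_0$. If $\dim S<d$, this is $O(q^{d-1})$. If $\dim S=d$, then by \cite{Mo},
\[
\lambda(R'/\aaa^{[q]}R')=\lambda(R_P)\,\eHK(\aaa S)\,q^d+O(q^{d-1}).
\]
Summing over $P$ proves the theorem.
\end{proof}

We turn to Theorem~\ref{thm:exact}. In the next two lemmas, $(S,\n)$ is a complete local domain with algebraically closed coefficient field $k$. The first is a variant of a theorem of Polstra and Tucker \cite[Theorem 5.5]{PT}; we include a proof of the form we need.

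\begin{lemma}\label{lem:dichotomy}
Let $\phi$ be a nonzero $p^{-1}$-linear map on $S$, and let $I_Q$ be ideals with $\phi(I_{pQ})\subseteq I_Q$ for all $Q$. Then either $(I_Q)$ is small or $\bigcap_QI_Q\neq0$.
\end{lemma}

\begin{proof}
Let $A\subseteq S$ be a power series ring over $k$ over which $S$ is finite, and let $\Phi$ generate the $p^{-1}$-linear maps on $A$. Then $\Phi^a(\bb)=A$ for every ideal $\bb\not\subseteq\m_A^{[p^a]}$. Fix a nonzero $A$-linear map $\theta\colon S\to A$. Every nonzero ideal of $S$ meets $A\setminus\{0\}$, so $\theta$ vanishes on no nonzero ideal. In particular, $\theta\phi\neq0$.

The additive maps $\psi\colon S\to A$ with $\psi(r^ps)=r\psi(s)$ for $r\in A$ form a torsion-free $S$-module of rank one, where $S$ acts by multiplication on the source. Hence there are $0\neq u\in A$ and $u'\in S$ with $\Phi\theta(us)=\theta\phi(u's)$ for all $s\in S$. This gives $\Phi(u\theta(I_{pQ}))\subseteq\theta(I_Q)$. Iterating, we get
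\[
u\,\Phi^a(\theta(I_{p^aQ}))\subseteq\Phi^a\bigl(u^{1+p+\dotsb+p^{a-1}}\theta(I_{p^aQ})\bigr)\subseteq\theta(I_Q).
\]

Suppose that $u\notin\theta(I_{Q_0})$ for some $Q_0$. Then $\theta(I_{qQ_0})\subseteq\m_A^{[q]}$ for all $q$. If $s_1,\dotsc,s_m$ generate $S$ over $A$, then $s\mapsto(\theta(s_is))_i$ embeds $S$ in $A^m$. The image of $(I_Q)$ is small, so $(I_Q)$ is small.

Otherwise, choose $N$ with $u\notin\m_A^N$. No $I_Q$ is contained in $\m_A^NS$. By Chevalley's lemma, the descending ideals $I'_Q=\sum_{Q'\geq Q}I_{Q'}$ have nonzero intersection. Choose $c=\phi(y)\neq0$. Then $c^2=\phi(c^py)$, so $c^2S\subseteq\phi(c^2S)$, and $c^2\in\phi^a(S)$ for all $a$. For $x\in I_{p^aQ}$ we obtain $c^2x\in\phi^a(x^{p^a}S)\subseteq I_Q$. Thus $c^2I'_Q\subseteq I_Q$ for all $Q$, and $\bigcap_QI_Q\neq0$.
\end{proof}

The next lemma takes the place of the special tight closure decomposition of \cite{HV} and \cite{Ep}, on which \cite{EVr} relies.

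\begin{lemma}\label{lem:constant}
Let $0\neq c\in S$, and let $b_Q\in S$ be such that $(b_Q^p-c^{p-1}b_{pQ})$ is small. Then $(b_Q-\alpha^Qc)$ is small for some $\alpha\in k$.
\end{lemma}

\begin{proof}
Put $u_Q=b_Q/c$. If $S=k$, then $u_{pQ}=u_Q^p$ for $Q\gg0$, and the assertion is clear. Otherwise let $v$ be as in Proposition~\ref{prop:izumi}. There are $\epsilon>0$ and $Q_0$ with $v(u_Q^p-u_{pQ})\geq\epsilon pQ$ for $Q\geq Q_0$. With $u=u_{Q_0}$, induction on $q$ gives
\begin{equation}\label{eq:telescope}
v(u^q-u_{qQ_0})\geq\epsilon qQ_0\quad\text{for all }q.
\end{equation}
Since $v(u_Q)\geq-v(c)$ for all $Q$, it follows that $v(u)\geq0$. Let $\bar u$ be the image of $u$ in the residue field of $v$.

By (\ref{eq:telescope}), each $\bar u^q$ is the residue of an element of the finitely generated $S$-module $\{x\in c^{-1}S:v(x)\geq0\}$. The residues of the elements of this module form a finite-dimensional $k$-vector space. So $\bar u$ is algebraic over $k$, and $\bar u=\alpha^{Q_0}$ for some $\alpha\in k$. Then $v(u^q-\alpha^{qQ_0})\geq q$. Together with (\ref{eq:telescope}), this yields
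\[
v(b_Q-\alpha^Qc)\geq\min\{\epsilon,1/Q_0\}\,Q\quad\text{for }Q\geq Q_0.
\]
Now apply Proposition~\ref{prop:izumi}.
\end{proof}

For the rest of this section, $R$ and $J=(f_1,\dotsc,f_n)$ are as in Theorem~\ref{thm:exact}. Let $Z_Q\subseteq R^n$ be the module of relations on $f_1^Q,\dotsc,f_n^Q$, so that $J^{[Q]}\cong R^n/Z_Q$. Operating entrywise, we have
\begin{equation}\label{eq:stable}
z\in Z_Q\ \Longrightarrow\ z^{[p]}\in Z_{pQ},\qquad\text{and}\qquad\phi(Z_{p^aQ})\subseteq Z_Q
\end{equation}
for every $p^{-a}$-linear map $\phi$. For $P\in\cP$, define
\[
\Lambda_P=\{\xi\in k^n:\text{the image of }(\xi^{[Q]}\cdot Z_Q)\text{ in }R/P\text{ is small}\}.
\]
This is a $k$-subspace of $k^n$. Let $V_P\subseteq k^n$ be its annihilator under the dot product.

\begin{lemma}\label{lem:center}
Let $P\in\cP$. Then $\dim_k\Lambda_P=\ell_P(J)$. Moreover, there are $c\notin P$ and $\epsilon>0$ such that
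\[
cv^{[Q]}\in Z_Q+PR^n+\m^{\lfloor\epsilon Q\rfloor}R^n\quad\text{for all }v\in V_P\text{ and all }Q.
\]
\end{lemma}

\begin{proof}
The statement is unaffected by an invertible $k$-linear change of the $f_i$. We may therefore assume that $\Lambda_P$ is spanned by the standard basis vectors $\e_{r+1},\dotsc,\e_n$, and $V_P$ by $\e_1,\dotsc,\e_r$. Put $S=R/P$. Since $P$ is compatible and $\dd\not\subseteq P$, some $p^{-1}$-linear map on $R$ induces a nonzero map $\phi$ on $S$. Let $Y^j_Q\subseteq S^j$ be the image of $Z_Q$ under reduction modulo $P$ and projection to the first $j$ coordinates.

\smallskip
\noindent\textbf{Claim:} For $0\leq j\leq r$ there is $0\neq c\in S$ with $cS^j\subseteq Y^j_Q$ for all $Q$.
\smallskip

For $j=0$ take $c=1$. Suppose that $c$ works for $j-1$. For $i<j$ choose
\[
z_{i,Q}=c\,\e_i+b_{i,Q}\,\e_j\in Y^j_Q,
\]
and put $I_Q=\{x\in S:x\e_j\in Y^j_Q\}$. By (\ref{eq:stable}), $\phi(I_{pQ})\subseteq I_Q$. If $0\neq c'\in\bigcap_QI_Q$, then $cc'$ works for $j$. By Lemma~\ref{lem:dichotomy}, it remains to exclude the case that $(I_Q)$ is small.

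Suppose that it is. The element $z_{i,Q}^{[p]}-c^{p-1}z_{i,pQ}$ of $Y^j_{pQ}$ shows that $b_{i,Q}^p-c^{p-1}b_{i,pQ}\in I_{pQ}$. Lemma~\ref{lem:constant} provides $\alpha_i\in k$ such that $(b_{i,Q}-\alpha_i^Qc)$ is small. For any $y\in Y^j_Q$, the element $cy-\sum_{i<j}y_iz_{i,Q}$ shows that $cy_j-\sum_{i<j}y_ib_{i,Q}\in I_Q$. Hence
\[
c\Bigl(y_j-\sum_{i<j}\alpha_i^Qy_i\Bigr)\in I_Q+\sum_{i<j}(b_{i,Q}-\alpha_i^Qc)S.
\]
The ideals on the right form a small family, and multiplication by $c$ is injective. So $\e_j-\sum_{i<j}\alpha_i\e_i\in\Lambda_P$. This is impossible since $j\leq r$, and the claim is proved.

Take $j=r$ and lift $c$ to $R$. The last $n-r$ coordinates of $Z_Q$ are small modulo $P$, which gives the second assertion of the lemma. The claim also gives $cJ^{[Q]}\subseteq(f_{r+1},\dotsc,f_n)^{[Q]}+PJ^{[Q]}$, so $\ell_P(J)\leq n-r$.

Conversely, let $K=(g_1,\dotsc,g_m)$ and $c\notin P$ be as in Definition~\ref{def:spread}. Write $g_h=\gamma_h\cdot(f_1,\dotsc,f_n)$ with $\gamma_h\in R^n$. Then
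\[
cR^n\subseteq Z_Q+PR^n+\sum_hR\gamma_h^{[Q]}\quad\text{for }Q\gg0.
\]
If $m<n-r$, there is $0\neq\xi\in\Lambda_P$ with $\xi\cdot\gamma_h\in\m$ for all $h$. Taking dot products with $\xi^{[Q]}$, we find that the constant family $(c)$ is small in $S$. By Krull's intersection theorem $c\in P$, a contradiction.
\end{proof}

The maps $\beta_Q$ vary with $Q$, so we also need an Artin--Rees lemma for families.

\begin{lemma}\label{lem:AR}
Let $F$ and $G$ be finitely generated $R$-modules, let $T$ be a finitely generated $k$-algebra, and let $\beta\colon F\otimes_kT\to G\otimes_kT$ be $R\otimes_kT$-linear. For a $k$-point $x$ of $T$, let $\beta_x\colon F\to G$ be the specialization. There are integers $a$ and $\nu$ such that for all $x$ and $N$,
\[
\mu(\ker\beta_x)\leq\nu\qquad\text{and}\qquad\beta_x^{-1}(\m^{N+a}G)\subseteq\ker\beta_x+\m^NF.
\]
\end{lemma}

\begin{proof}
By Noetherian induction, we may assume that $T$ is a domain and invert a nonzero element of $T$. Write $G_T=G\otimes_kT$, $L=\operatorname{im}\beta$ and $H=G_T/L$. The module $\operatorname{gr}_\m H$ is finitely generated over the finitely generated $T$-algebra $(\operatorname{gr}_\m R)\otimes_kT$. By generic freeness, we may assume that every $H/\m^NH$ is flat over $T$. Since $R\otimes_kT$ is Noetherian, there is $a$ with $L\cap\m^{N+a}G_T\subseteq\m^NL$ for all $N$. The sequence
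\[
0\to L/(L\cap\m^{N+a}G_T)\to G_T/\m^{N+a}G_T\to H/\m^{N+a}H\to0
\]
remains exact modulo the maximal ideal $\m_x\subset T$ of $x$. So if $z\in F$ and $\beta_x(z)\in\m^{N+a}G$, then $\beta(z\otimes1)\in\m^NL+\m_xL$. It follows that $z\in W+\m^NF$, where $W\subseteq\ker\beta_x$ is the image of $\ker\beta$ in $F$. Letting $N$ grow shows that $W=\ker\beta_x$. Hence we may take $\nu$ to be the size of a generating set of $\ker\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let the rows of $\Gamma_P$ be a basis of $\Lambda_P$. By Lemma~\ref{lem:center} there are $\ell_P(J)$ of them. Put $W_Q=\ker\beta_Q$. All the $\beta_Q$ are specializations of one map given by matrices of indeterminates, so Lemma~\ref{lem:AR} applies to them. Thus $\mu(W_Q)\leq\nu$ for some $\nu$. Moreover, $(\beta_Q(Z_Q))$ is small by the definition of $\Lambda_P$, so for some $q_1$ and all $Q\geq q_1$,
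\begin{equation}\label{eq:upper}
Z_Q\subseteq W_Q+\m^{[Q/q_1]}R^n.
\end{equation}

To obtain an inclusion in the other direction, consider sequences $w=(w_Q)$ in $R^n$. Let $\cW$ be the set of those for which $(\beta_Q(w_Q))$ is small. Let $\cZ$ be the set of sums of a small sequence and an element of $\prod_QZ_Q$. Both are modules over $\prod_QR$, and $\cZ\subseteq\cW$. We will show that $\dd^t\cW\subseteq\cZ$ for some $t$.

List $\cP$ as $P_1,\dotsc,P_s$ so that $P_i\subseteq P_j$ implies $i\leq j$. For $0\leq i\leq s$ put $\bb_i=\bigcap_{j>i}P_j$, with $\bb_s=R$. These ideals are compatible. For $i\geq1$ we have $\bb_i\not\subseteq P_i$ and $\bb_i\cap P_i=\bb_{i-1}$. Let $\mathcal B_i$ be the module of sequences with all terms in $\bb_iR^n$. We prove by induction on $i$ that a power of $\dd$ multiplies $\cW\cap\mathcal B_i$ into $\cZ$.

Proposition~\ref{prop:centers}, applied to the zero ideal, shows that $\bb_0$ vanishes on $U$. So $\bb_0$ is killed by a power of $\dd$, which settles the case $i=0$. For $i\geq1$, consider the ideal
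\[
\g=\{x\in\bb_i:(xv^{[Q]})\in\cZ+\mathcal B_{i-1}\text{ for every }v\in V_{P_i}\}.
\]
It contains $\bb_{i-1}$. By Lemma~\ref{lem:center} it contains $c\bb_i$ for some $c\notin P_i$, so $\g\not\subseteq P_i$.

The ideal $\g$ is compatible. Indeed, a $p^{-a}$-linear map $\phi$ acts on sequences by $(w_Q)\mapsto(\phi(w_{p^aQ}))$. This action preserves $\mathcal B_{i-1}$, preserves $\cZ$ by (\ref{eq:stable}), and sends $(xv^{[Q]})$ to $(\phi(x)v^{[Q]})$.

By Proposition~\ref{prop:centers}, any minimal prime of $\g$ in $U$ is some $P_j$. Since $P_j\supseteq\bb_{i-1}$ we have $j\geq i$, and since $\g\not\subseteq P_i$ we have $j>i$. Thus $P_j\supseteq\bb_i$. As $\g$ is radical on $U$, the module $\bb_i/\g$ vanishes on $U$. Hence $\dd^{t'}\bb_i\subseteq\g$ for some $t'$.

Now let $w\in\cW\cap\mathcal B_i$ and $\delta\in\dd^{t'}$. Extend a basis $v_1,\dotsc,v_r$ of $V_{P_i}$ to a basis $v_1,\dotsc,v_n$ of $k^n$, with dual basis $\xi_1,\dotsc,\xi_n$. Then
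\[
w_Q=\sum_{h=1}^nx_{h,Q}\,v_h^{[Q]},\qquad\text{where }x_{h,Q}=\xi_h^{[Q]}\cdot w_Q\in\bb_i.
\]
If $h>r$, then $\xi_h\in\Lambda_{P_i}$, so $(x_{h,Q})$ is small in $R/P_i$. It is therefore small in the submodule $\bb_i/\bb_{i-1}$, and so $(x_{h,Q}v_h^{[Q]})\in\cZ+\mathcal B_{i-1}$. If $h\leq r$, write each $\delta x_{h,Q}\in\g$ in terms of a fixed finite generating set of $\g$. This shows that $(\delta x_{h,Q}v_h^{[Q]})\in\cZ+\mathcal B_{i-1}$. Consequently $\delta w=z+w'$ with $z\in\cZ$ and $w'\in\mathcal B_{i-1}$. Since $\cZ\subseteq\cW$, we have $w'\in\cW\cap\mathcal B_{i-1}$, and the induction is complete.

Thus $\dd^t\cW\subseteq\cZ$ for some $t\geq1$. Choosing $\nu$ generators of each $W_Q$ gives $\nu$ sequences in $\cW$. Multiply them by a finite set of generators of $\dd^t$. After increasing $q_1$, we obtain
\begin{equation}\label{eq:lower}
\dd^tW_Q\subseteq Z_Q+\m^{[Q/q_1]}R^n\quad\text{for all }Q\geq q_1.
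\end{equation}

Let $\aaa\supseteq\m^{[Q/q_1]}$. By (\ref{eq:upper}), there is a surjection
\[
J^{[Q]}/\aaa J^{[Q]}\cong R^n/(Z_Q+\aaa R^n)\longrightarrow R^n/(W_Q+\aaa R^n)\cong N_Q/\aaa N_Q.
\]
Its kernel has at most $\nu$ generators, and by (\ref{eq:lower}) it is killed by $\aaa+\dd^t$. Its length is therefore at most
\[
\nu\,\lambda(R/(\aaa+\dd^t))\leq\Bigl(\nu\sum_{j=0}^{t-1}\mu(\dd^j)\Bigr)\lambda(R/(\aaa+\dd)).
\]
If $R$ is $F$-pure, then $\dd=R$ and the kernel is zero.
\end{proof}

\section{Hilbert-Kunz multiplicity and Hilbert-Kunz functions}\label{sec:HK}

When $J$ is $\m$-primary, Theorem~\ref{thm:limit} says that in any local ring, for $q_0$ as in that theorem,
\[
\eHK(\aaa J^{[q_0]})=q_0^d\,\eHK(J)+\sum_P\lambda(\hR_P)\,\ell^*\bigl(J(\hR/P)\bigr)\,\eHK\bigl(\aaa(\hR/P)\bigr).
\]
The positive numbers $\lambda(\hR_P)\eHK(\aaa(\hR/P))$ add up to $\eHK(\aaa)$. So for every $J$, the right side of (\ref{eq:EV}) is a weighted average of the $*$-spreads of $J$ on the $d$-dimensional components of $\hR$.

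\begin{cor}\label{cor:iff}
Let $R$ be an excellent local ring of dimension $d$.
\begin{enumerate}
\item[(a)] If $\hR$ has a single minimal prime, then \textup{(\ref{eq:EV})} holds for all $J$ and $\aaa$ and all $q_0\gg0$.
\item[(b)] If $d\geq2$ and $\hR$ has at least two components of dimension $d$, there is an $\m$-primary ideal $J$ such that, for every $\aaa$ and all $q_0\gg0$, the right side of \textup{(\ref{eq:EV})} is not an integer.
\item[(c)] If $\hR$ has a component of dimension less than $d$, then \textup{(\ref{eq:EV})} fails for some principal ideal $J$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), let $P$ be the minimal prime. By excellence, $\hR/P$ is the completion of $R_{\rm red}$. Tight closure in $R$ is computed in $R_{\rm red}$, where it is contracted from the completion because completely stable test elements exist \cite[Theorem 6.1]{HH}. So $\ell^*(J)$ generators of a $*$-reduction of $J$ remain $*$-independent generators of a $*$-reduction in $\hR/P$. Hence $\ell^*(J)=\ell^*(J(\hR/P))$.

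For (b), let $P_1\neq P_2$ be primes of $\hR$ of dimension $d$. Choose a system of parameters $x_1,\dotsc,x_d$ of $\hR$ and an element $y\in x_1\dotsm x_dP_2$ outside $P_1$. Let $J$ be the $\m$-primary ideal with $J\hR=(x_1^t,\dotsc,x_d^t,y)$. Its $*$-spread is $d$ or $d+1$ on every $d$-dimensional component, and it is $d$ modulo $P_2$.

In $\hR/P_1$, a test element and Krull's intersection theorem show that $y\notin(x_1^t,\dotsc,x_d^t)^*$ for $t\gg0$. Since $d\geq2$, the generators other than $x_i^t$ lie in $(x_j:j\neq i)$, so $x_i^t$ is not in the radical of the ideal they generate. Thus for $t\gg0$ the $*$-spread modulo $P_1$ is $d+1$. The weighted average then lies strictly between $d$ and $d+1$.

For (c), excellent local domains are formally equidimensional, so $R$ itself has a component of dimension less than $d$. Let $y$ be a non-nilpotent element lying in all primes of $R$ of dimension $d$. For $J=(y)$, the left side of (\ref{eq:EV}) is $1$ and the right side is $0$.
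\end{proof}

Theorem~\ref{thm:exact} gives information beyond the leading term.

\begin{cor}\label{cor:functions}
Let $R$, $J$ and $q_1$ be as in Theorem~\ref{thm:exact}. Let $\aaa$ be $\m$-primary, let $q_0\geq q_1$ satisfy $\m^{[q_0/q_1]}\subseteq\aaa$, and put $H(q)=\lambda(J^{[qq_0]}/\aaa^{[q]}J^{[qq_0]})$.
\begin{enumerate}
\item[(a)] If $R$ is $F$-pure, then $H(q)=\lambda(N_{qq_0}/\aaa^{[q]}N_{qq_0})$ for all $q$. If $k=\overline{\mathbb F}_p$, then $N_{p^e}$ is periodic in $e$.
\item[(b)] If $R$ is $F$-pure and $\cP$ is a chain $P_1\subset\dotsb\subset P_s$, put $\ell_0=0$ and $\ell_i=\ell_{P_i}(J)$. Then for all $q$,
\[
H(q)=\sum_{i=1}^s(\ell_i-\ell_{i-1})\,\lambda\bigl(R/(P_i+\aaa^{[q]})\bigr).
\]
\item[(c)] If $R$ is a domain whose singular locus has dimension $\sigma\geq0$, then
\[
0\leq H(q)-\ell^*(J)\,\lambda(R/\aaa^{[q]})=O(q^\sigma).
\]
\end{enumerate}
\end{cor}

\begin{proof}
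Apply Theorem~\ref{thm:exact} with $Q=qq_0$ and the ideal $\aaa^{[q]}$. This gives (a), since for $k=\overline{\mathbb F}_p$ the entries of the $\Gamma_P$ lie in a finite field.

In (b), the definition of $\Lambda_P$ gives $\Lambda_{P_1}\subseteq\dotsb\subseteq\Lambda_{P_s}$. Computing $\ker\beta_Q$ in a basis adapted to this flag shows that $N_Q\cong\bigoplus_i(R/P_i)^{\ell_i-\ell_{i-1}}$.

In (c), the zero ideal lies in $\cP$, and the corresponding projection $N_Q\to R^{\ell^*(J)}$ is onto. Its kernel is a direct summand of $N_Q$, so it has at most $n$ generators. It is killed by the intersection of the nonzero primes in $\cP$. An $F$-finite regular local ring is $F$-pure and has no nonzero proper compatible ideal. Hence these primes and $V(\dd)$ lie in the singular locus, and both contributions to the difference are $O(q^\sigma)$.
\end{proof}

The Frobenius twist in the definition of $N_Q$ is needed, and the period in (a) can be arbitrarily large.

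\begin{example}
Let $k=\overline{\mathbb F}_p$ and $R=k[[x_1,\dotsc,x_4]]/(x_ix_j:i<j)$, an $F$-pure ring. For $\chi\in k\setminus\{0,1\}$, let $J=(x_1+x_3+x_4,\ x_2+x_3+\chi x_4)$. The ideal $J^{[Q]}$ has dimension two in degree $Q$ and contains $\m^{Q+1}$. The ideal $JJ^{[Q]}$ contains $\m^{Q+2}$. In degree $Q+1$ it is spanned by the forms with coefficient vectors
\[
(1,0,1,1),\quad(0,1,1,\chi^{Q+1}),\quad(0,0,1,\chi),\quad(0,0,1,\chi^Q).
\]
So $\lambda(J^{[Q]}/JJ^{[Q]})$ is $3$ if $\chi^Q=\chi$, and $2$ otherwise.
\end{example}

\section{Normal domains that are not $F$-pure}\label{sec:counter}

We first construct a module in which the exponent $n_Q=\lceil\log_2Q\rceil-1$ appears. Its relations carry out repeated doubling. The idea of encoding a counting process in binomial relations goes back at least to Mayr and Meyer \cite{MM}.

\begin{lemma}\label{lem:machine}
Let $A=k[[x,X,y,Y,t]]$, and let $M_0$ be the $A$-module with generators $a,b,c_1,c_2,c_3$ and relations
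\begin{gather*}
xY^2a=Xy^2a,\qquad Xyb=xYb,\\
tYa-yb=Xc_1,\qquad b-a=Yc_2,\qquad a=y^2c_3.
\end{gather*}
For $Q\geq3$, the annihilator of $(XY)^{Q-1}a$ in $M_0/(X^Q,Y^Q,y^Q)M_0$ is $(x,X,y,Y,t^{n_Q})$.
\end{lemma}

\begin{proof}
By flatness we may work over the polynomial ring. Give $x,X$ degree $(1,0)$, give $y,Y$ degree $(0,1)$, and give $t,a,b$ degree $(0,0)$. The relations are homogeneous if $c_1,c_2,c_3$ have degrees $(-1,1)$, $(0,-1)$, $(0,-2)$. Let $H$ be the component of degree $(Q-1,Q-1)$ of the quotient, viewed as a $k[t]$-module. For $0\leq i,j<Q$, let $a_{ij}$ and $b_{ij}$ be the products of $x^iX^{Q-1-i}y^jY^{Q-1-j}$ with $a$ and $b$.

The relations of $H$ are the monomial multiples of the five given relations, together with the vanishing of all terms divisible by $X^Q$, $Y^Q$ or $y^Q$. A monomial multiple of $c_1$, $c_2$ or $c_3$ that is not so divisible occurs in at most one relation, and that relation only eliminates it. Hence, apart from a free summand, $H$ has generators $a_{ij},b_{ij}$ and relations
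\begin{gather*}
a_{i+1,j}=a_{i,j+2},\qquad b_{i,j+1}=b_{i+1,j},\\
ta_{0,j}=b_{0,j+1},\qquad b_{i,0}=a_{i,0},\qquad a_{ij}=0\ \ (j\geq Q-2),
\end{gather*}
imposed whenever all subscripts lie between $0$ and $Q-1$.

The first two families say that $a_{ij}=\alpha_{2i+j}$ depends only on $2i+j$, and that $b_{ij}$ depends only on $i+j$. Eliminating the $b_{ij}$ with $i+j<Q$ leaves free summands and the module on the $\alpha_r$ with relations
\[
\alpha_{2r+2}=t\alpha_r\ \ (0\leq r\leq Q-2),\qquad\alpha_r=0\ \ (r\geq Q-2).
\]
The map $r\mapsto2r+2$ is injective, omits $0$, and takes $0$ to $2^{n+1}-2$ in $n$ steps. The least $n$ with $2^{n+1}-2\geq Q-2$ is $n_Q$. So $a_{00}=\alpha_0$ generates a direct summand of $H$ isomorphic to $k[t]/(t^{n_Q})$.

Finally, $X$ and $Y$ kill $a_{00}=(XY)^{Q-1}a$, and
\[
xa_{00}=X^QY^{Q-3}y^2a=0,\qquad ya_{00}=yb_{00}=xX^{Q-2}Y^Qb=0.\qedhere
\]
\end{proof}

The next proposition transfers the Frobenius powers of any ideal to a normal domain. It uses a group action familiar from modular invariant theory.

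\begin{prop}\label{prop:normal}
Let $R$ be a complete local ring of characteristic $p$, and let $I$ be an ideal of $R$. There are a complete normal local domain $T$, a surjection $T\to R$, and an ideal $J\subset T$ such that $J^{[Q]}\otimes_TR\cong R^2\oplus I^{[Q]}$ for all $Q$.
\end{prop}

\begin{proof}
Write $R=A'/(g_1,\dotsc,g_r)$ with $A'$ a power series ring over a field, and lift generators of $I$ to $f_1,\dotsc,f_n\in A'$. Let $S=A'[[u_1,u_2,v_1,v_2,w_1,\dotsc,w_r]]$. Let $\tau$ be the automorphism of $S$ that fixes $A'[[u_1,u_2]]$ and satisfies
\[
\tau(v_i)=v_i+u_i,\qquad\tau(w_j)=w_j+g_j.
\]
It has order $p$. Its fixed ring $T$ contains the complete subring generated over $A'$ by the $u_i$, the $v_i^p-u_i^{p-1}v_i$ and the $w_j^p-g_j^{p-1}w_j$, and $S$ is finite over this subring. So $T$ is a complete normal local domain. Let $\pi\colon S\to R$ extend $A'\to R$ and kill the new variables. Then $\pi\tau=\pi$ and $\pi(T)=R$.

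The element $h=u_1v_2-u_2v_1$ lies in $T$. Put $J=(u_1,u_2,hf_1,\dotsc,hf_n)T$. Given $r_1,r_2,z_1,\dotsc,z_n\in T$, set $c=\sum z_if_i^Q$. As $u_1^Q,u_2^Q$ is a regular sequence in $S$, the relation $r_1u_1^Q+r_2u_2^Q+ch^Q=0$ holds if and only if, for some $\rho\in S$,
\begin{equation}\label{eq:rho}
r_1=\rho u_2^Q-cv_2^Q,\qquad r_2=cv_1^Q-\rho u_1^Q.
\end{equation}
For $c\in T$, the right sides in (\ref{eq:rho}) are $\tau$-invariant exactly when $\tau(\rho)-\rho=c$. Hence every relation has $\pi(r_1)=\pi(r_2)=\pi(c)=0$.

Conversely, lift a relation on the $f_i^Q$ over $R$ to $z_1,\dotsc,z_n\in A'$. Then $c=\sum s_jg_j$ with $s_j\in A'$. Taking $\rho=\sum s_jw_j$ in (\ref{eq:rho}) gives a relation over $T$. Thus $\pi$ maps the module of relations of $J^{[Q]}$ onto $0\oplus0\oplus Z$, where $Z$ is the module of relations of $I^{[Q]}$. This gives the isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
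With the notation of Lemma~\ref{lem:machine}, let $M=Am\oplus M_0$, where $m$ is a free generator. Define an $A$-linear endomorphism $s$ of $M$ by $sm=a$ and $s|_{M_0}=XY$. Then $s^2=XYs$, so $M$ is a finitely generated $A[[s]]$-module, and $s^Qm=(XY)^{Q-1}a$.

Let $R=A[[s]]\oplus M$ be the complete local ring in which $M$ is an ideal of square zero. Put $I=(X,Y,y,s)R$ and
\[
B=R/\bigl((x,X,y,Y,s)R+M_0\bigr)=k[[t,m]]/(m^2).
\]
A relation on $X^Q,Y^Q,y^Q,s^Q$ over $R$ is the sum of a relation with coefficients in $A[[s]]$ and one with coefficients in $M$. The former is a combination of Koszul relations, so it maps to zero in $B^4$. Write the coefficients of the latter as $r_im+m_i$, with $r_i\in A$ and $m_i\in M_0$. The conditions on them are
\begin{gather*}
X^Qr_1+Y^Qr_2+y^Qr_3=0,\\
r_4(XY)^{Q-1}a+X^Qm_1+Y^Qm_2+y^Qm_3+(XY)^Qm_4=0.
\end{gather*}
The first forces $r_1,r_2,r_3$ to vanish in $B$. By Lemma~\ref{lem:machine}, the second can be solved for the $m_i$ exactly when $r_4\in(x,X,y,Y,t^{n_Q})$. Hence $I^{[Q]}\otimes_RB\cong B^3\oplus B/(t^{n_Q}m)$ for $Q\geq3$.

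Let $T$ and $J$ be given by Proposition~\ref{prop:normal}. Then
\[
J^{[Q]}\otimes_TB\cong B^5\oplus B/(t^{n_Q}m).
\]
Let $\aaa_q$ be the preimage of $t^qB$ in $T$. It contains $\m^{[q]}$ for $q\geq2$, and
\[
\lambda(J^{[Q]}/\aaa_qJ^{[Q]})=5\cdot2q+q+\min\{q,n_Q\}.
\]

Finally, suppose that $q_1$ and $\mathcal N$ as in the statement exist. For each $q\geq2$, this length would take at most $|\mathcal N|$ values as $Q$ ranges over the powers of $p$ with $Q\geq qq_1$. But for $q\geq3$ the powers with $qq_1\leq Q\leq2^q$ give distinct values, and their number tends to infinity with $q$. This is a contradiction.
\end{proof}

\begin{thebibliography}{EVa}
\bibitem[Ab]{Ab} I. Aberbach, {\em Extension of weakly and strongly F-regular rings by flat maps}, J. Algebra {\bf 241} (2001), 799--807.

\bibitem[DT]{DT} R. Datta and K. Tucker, {\em Openness of splinter loci in prime characteristic}, arXiv:2103.10525.

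\bibitem[Ep]{Ep} N. Epstein, {\em A tight closure analogue of analytic spread}, Math. Proc. Cambridge Philos. Soc. {\bf 139} (2005), 371--383.

\bibitem[EVa]{EVa} N. Epstein and J. Validashti, {\em Hilbert-Kunz multiplicity of products of ideals}, arXiv:1601.00014.

\bibitem[EVr]{EVr} N. Epstein and A. Vraciu, {\em A length characterization of $*$-spread}, Osaka J. Math. {\bf 45} (2008), 445--456.

\bibitem[Fe]{Fe} R. Fedder, {\em $F$-purity and rational singularity}, Trans. Amer. Math. Soc. {\bf 278} (1983), 461--480.

\bibitem[HH]{HH} M. Hochster and C. Huneke, {\em $F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. {\bf 346} (1994), 1--62.

\bibitem[HS]{HS} R. H\"ubl and I. Swanson, {\em Discrete valuations centered on local domains}, J. Pure Appl. Algebra {\bf 161} (2001), 145--166.

\bibitem[HV]{HV} C. Huneke and A. Vraciu, {\em Special tight closure}, Nagoya Math. J. {\bf 170} (2003), 175--183.

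\bibitem[MM]{MM} E. Mayr and A. Meyer, {\em The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. {\bf 46} (1982), 305--329.

\bibitem[Mo]{Mo} P. Monsky, {\em The Hilbert-Kunz function}, Math. Ann. {\bf 263} (1983), 43--49.

\bibitem[PT]{PT} T. Polstra and K. Tucker, {\em $F$-signature and Hilbert-Kunz multiplicity: a combined approach and comparison}, Algebra Number Theory {\bf 12} (2018), 61--97.

\bibitem[Re]{Re} D. Rees, {\em Izumi's theorem}, in: Commutative Algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ. {\bf 15}, Springer, 1989, 407--416.

\bibitem[Sc]{Sc} K. Schwede, {\em Centers of $F$-purity}, Math. Z. {\bf 265} (2010), 687--714.
\end{thebibliography}
\end{document}
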